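\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Net}{\mathcal{X}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\tp}{^{\mathrm T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\relu}{relu}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\unit}{unit}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Compressive Phase Retrieval with Deep Generative Priors:\\
Sample Complexity Free of the Width and Nearly Linear in the Depth}
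\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal in the range of a Gaussian ReLU network can be recovered efficiently from
phaseless Gaussian measurements whose number is linear in the latent dimension $k$.
In the known guarantees, however, $k$ is multiplied by logarithms of the layer widths
and by a power of the depth $d$ with exponent above one hundred. We prove that
$m\geq Ckd\log(2d)$ measurements suffice, with $C$ universal. The only assumption on
the architecture is that each layer has at least $Ckd^8\log(2d)$ neurons. Recovery is
uniform over the range, tolerates adversarial noise of relative size $cd^{-3/2}$, and
converges at a geometric rate independent of all dimensions. The algorithm is gradient
descent, started by a coarse-to-fine procedure that backpropagates the residual through
an average of dithered Jacobians. The result also improves the known sample complexity
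of efficient recovery from linear measurements under the same prior.
\end{abstract}

\section{Introduction}

Phase retrieval asks for a signal $y_*\in\R^n$ given the magnitudes of $m$ linear
measurements. When $m<n$ a prior is needed, and the choice of prior determines what
efficient algorithms can achieve. For general sparse signals and generic measurements,
the standard efficient methods use a number of measurements quadratic in the sparsity.
Hand, Leong and Voroninski \cite{HLV} showed that generative priors avoid this loss. If
$y_*$ lies in the range of a $d$-layer Gaussian ReLU network with $k$ inputs and
sufficiently expanding widths $n_1,\dots,n_d$, then a subgradient method recovers it from
\begin{equation}\label{eq:old}
m\geq C_\eps\, dk\log(n_1\cdots n_d),\qquad \eps<c\,d^{-102},
\end{equation}
measurements, where $C_\eps$ grows polynomially in $1/\eps$.

The dependence on $k$ in \eqref{eq:old} is optimal. The other factors have two sources.
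The logarithm comes from counting the linear pieces of the network. The power of $d$
comes from the flatness of the landscape: far from the solution the expected gradient
is small, and the measurements must be accurate enough to resolve it.

In this work we reduce \eqref{eq:old} to $m\geq Ckd\log(2d)$. We replace the count of
pieces by a bound on a Gaussian width, and we cross the flat region with an averaged
gradient that has the same order of signal as the true gradient and much smaller
fluctuations. At fixed depth, $O(k)$ measurements therefore suffice, however large
the signal dimension is.

\subsection{Related Work}

\paragraph{Efficient recovery with random generative priors:}
The Gaussian model is due to Hand and Voroninski \cite{HV}. Convergence was proved for
linear measurements in \cite{HHHV} and for phaseless measurements in \cite{HLV}.
Daskalakis, Rohatgi and Zampetakis \cite{DRZ} weakened the expansion requirement to
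$n_i\geq C_\eps n_{i-1}$. For linear measurements, Joshi, Li, Plan and Y{\i}lmaz
\cite{JLPY} allowed contracting layers, with $n_i\gtrsim5^ik$ and $m\gtrsim2^dk$ up to
logarithms. The strongest result we know of is Cocola's \cite{Coc}, which removes
expansion at a polynomial cost in $d$ and covers phase retrieval in its Appendix F.1.
The guarantees for phase retrieval compare as follows, with $\eps$ as in \eqref{eq:old}.
\begin{center}\small
\begin{tabular}{llll}
 & measurements $m$ & width $n_i$ & relative noise\\\hline
\cite{HLV} & $C_\eps dk\sum_j\log n_j$ & $C_\eps n_{i-1}\log n_{i-1}$ & $cd^{-48}$\\
\cite{Coc} & $C_\eps k\sum_j\log(en_j/k)$ & $C_\eps k\,(1+\sum_{j<i}\log(en_j/k))$ & $cd^{-48}$\\
this paper & $Ckd\log(2d)$ & $Ckd^8\log(2d)$ & $cd^{-3/2}$
\end{tabular}
\end{center}
For linear measurements \cite{Coc} requires $\eps<cd^{-90}$. In that setting
\cite{JLPY,Coc} also prove a denoising effect for noise independent of the
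measurement matrix, which we do not study.

\paragraph{Recovery with arbitrary weights:}
Bora, Jalal, Price and Dimakis \cite{BJPD} showed that a global minimizer of the
empirical risk recovers the signal from $O(kd\log\max_jn_j)$ linear measurements. The
piece count of Scott, Plan and Y{\i}lmaz \cite{SPY} gives $O(k\sum_j\log(en_j/k))$ when
the input layer is the narrowest. For worst-case weights the logarithm of the width
cannot in general be removed \cite{LS}. The phase retrieval guarantees of
\cite{LGS,LWL} likewise assume that one can optimize over, or project onto, the range.
Under our assumption on the widths, $kd\log(2d)\leq k\sum_j\log(en_j/k)$. Thus, for
Gaussian weights, an efficient algorithm needs no more measurements, up to a constant,
than piece counting asks of an exact minimizer.

\paragraph{Origins of the techniques:}
Smoothing is known to lower sample complexity in tensor PCA \cite{ADGM,BCR} and in
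single index models \cite{DNGL}, and our initialization adapts that idea. The
contraction of angles in deep ReLU networks is analyzed in \cite{HV,BGW}. Counting sign
changes through small coordinates is standard; see \cite{PV,ALS}. The global Gaussian
width in Proposition \ref{prop:net} is the mean Lipschitz constant of the network with
a Gaussian read-out, a quantity studied by Dirksen, Finke, Geuchen, St\"oger and
Voigtlaender \cite{DFGSV}. We claim no novelty for that bound by itself. We prove it
because we need a localized form, for layers of unrelated widths.

\subsection{Compressive Phase Retrieval with Generative Priors}

Let $d\geq1$, $n_0=k$, $n_d=n$ and $W_i\in\R^{n_i\times n_{i-1}}$. Put $G_0(x)=x$,
$G_i(x)=\relu(W_iG_{i-1}(x))$ and $G=G_d$. We know the weights and $A\in\R^{m\times n}$,
and we wish to estimate $x_*\in\R^k$ and $y_*=G(x_*)$ from
\[
b=|AG(x_*)|+\eta .
\]
Define the Jacobians by $\Lambda_{0,x}=I$ and
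\[
\Lambda_{i,x}=D_{i,x}W_i\Lambda_{i-1,x},\qquad D_{i,x}=\diag(W_iG_{i-1}(x)>0),
\qquad \Lambda_x=\Lambda_{d,x},
\]
so that $G_i(x)=\Lambda_{i,x}x$. With $\sgn(0)=1$ and $\odot$ the entrywise product, let
\[
R(x)=A\tp\big(\sgn(AG(x))\odot b-AG(x)\big).
\]
Away from kinks, $-\Lambda_x\tp R(x)$ is the gradient of the objective
$\frac12\||AG(x)|-b\|^2$ of \cite{HLV}.

\subsection{Deterministic and Probabilistic Models for Generative Priors}

In the \emph{Gaussian model}, $W_i$ has i.i.d.\ $\mathcal N(0,2/n_i)$ entries, $A$ has
i.i.d.\ $\mathcal N(0,1/m)$ entries, and all matrices are independent. This is the
distribution used in \cite{HLV}, with $G$ multiplied by $2^{d/2}$ so that
$\|G(x)\|\approx\|x\|$. As in \cite{HV}, the typical effect of one layer on an angle is
\[
g(\theta)=\cos^{-1}\Big(\frac{(\pi-\theta)\cos\theta+\sin\theta}{\pi}\Big).
\]
For $\theta\in[0,\pi]$ write $\theta_0=\theta$, $\theta_i=g(\theta_{i-1})$,
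$\zeta_i(\theta)=\prod_{0\leq j<i}(1-\theta_j/\pi)$ and $\zeta=\zeta_d$.

The algorithm adds artificial inputs to the network. Let $N=d^3$. It draws an
independent matrix $\Xi\in\R^{n_1\times(N+1)}$ with i.i.d.\ $\mathcal N(0,2/n_1)$
entries and replaces $W_1$ by $[W_1\ \Xi]$. This extends $G_i$, $\Lambda_{i,x}$ and $R$
to $\R^k\oplus\spn(e_0,\dots,e_N)$, where the $e_\ell$ are the new coordinate vectors,
and leaves $G$ unchanged on $\R^k$. For $\ell\neq\ell'$ let
$E_{\ell\ell'}=\R^k\oplus\spn(e_\ell,e_{\ell'})$. For $u\in\R^k$ let $P_u$ be the
orthogonal projection onto $\R^k\cap u^\perp$; thus $P_0$ projects onto $\R^k$.

Call $(u,r)$ \emph{admissible} if either $(u,r)=(0,\pi/2)$, or $u$ is in the unit
sphere $\Sph^{k-1}$ and $r\in[1/d,1]$ is an integer power of two. The
\emph{dithered Jacobian} of such a pair is
\[
B_{u,r}=\frac1N\sum_{\ell=1}^N\Lambda_{z_\ell(u)}P_u,\qquad
z_\ell(u)=u\cos r+e_\ell\sin r .
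\]

We use two deterministic conditions. The first is a version, for Jacobians, of the
Range Restricted Weight Distribution Condition of \cite{Coc}. For a standard Gaussian
vector $a$ let $Q_{p,q}=2\,\E[\mathbf 1_{\ip ap>0}\mathbf 1_{\ip aq>0}\,aa\tp]$. For
nonzero $p,q$ at angle $\varphi$, with $\hat p=p/\|p\|$, one has \cite{HV,HLV}
\begin{align}
Q_{p,q}&=\Big(1-\frac\varphi\pi\Big)I+\frac{\sin\varphi}\pi M_{p,q},\label{eq:Q}\\
\Phi(p,q):=\E\big[\sgn(\ip ap)\,|\ip aq|\,a\big]
&=\Big(1-\frac{2\varphi}\pi\Big)q+\frac{2\sin\varphi}\pi\|q\|\hat p.\label{eq:Phi}
\end{align}
Here $M_{p,q}$ is the symmetric matrix of norm one that exchanges $\hat p$ and $\hat q$
and vanishes on their orthogonal complement.

\begin{defn}[Jacobian Distribution Condition]
$G$ satisfies the \textbf{JDC} with constant $\eps$ on a subspace $E$ if, for all
$1\leq i\leq d$ and all unit $x,y,v,v'\in E$,
\[
\big|\ip{\Lambda_{i,x}v}{\Lambda_{i,y}v'}-
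\ip{\Lambda_{i-1,x}v}{Q_{G_{i-1}(x),G_{i-1}(y)}\Lambda_{i-1,y}v'}\big|\leq\eps .
\]
When no subspace is named, we require this on every $E_{\ell\ell'}$.
\end{defn}

The second condition is modeled on the Range Restricted Concentration Property of
\cite{HLV}. It concerns the test set $\T=\T_1\cup\T_2\cup\T_3$, where
\begin{align*}
\T_1&=\{\Lambda_xv:\ x,v\in E_{01},\ \|x\|=1,\ \|v\|\leq1\},\\
\T_2&=\{d\,(G(x)-G(y)):\ x,y\in E_{01},\ \|x\|=\|y\|=1\},\\
\T_3&=\{\zeta(r)^{-1/2}B_{u,r}v:\ (u,r)\text{ admissible},\ \|v\|\leq1\}.
\end{align*}
Let $J(x,y)=\{j:(AG(x))_j(AG(y))_j\leq0\}$. For a vector $z$ and an index set $J$, let
$z_J$ agree with $z$ on $J$ and vanish elsewhere.

\begin{defn}[Test Set Concentration Property]
$A$ satisfies the \textbf{TSCP} with constant $\delta$ if, for all $\tau,\tau'\in\T$
and $x,y\in\Sph^{k-1}$, and with $p=G(e_0)$,
\begin{gather}
|\ip{A\tau}{A\tau'}-\ip\tau{\tau'}|\leq\delta,\label{eq:M1}\\
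\|(A\tau)_{J(x,y)}\|^2\leq\delta+L\|AG(x)-AG(y)\|^{1/2},\label{eq:M2}\\
\big|\ip{A\tau}{\sgn(Ap)\odot|AG(x)|-Ap}-\ip\tau{\Phi(p,G(x))-p}\big|\leq\delta/d.
\label{eq:M3}
\end{gather}
Here $L$ is the universal constant fixed in the proof of Lemma \ref{lem:TSCP}.
\end{defn}

\subsection{Algorithm}

Write $\unit(v)=v/\|v\|$. For a unit vector $u$, the quantity
$\mu(u)=\|b\|/\|AG(u)\|$ serves as an estimate of $\|x_*\|$. Algorithm \ref{alg} first
finds the direction of $x_*$ to constant accuracy. It then halves the angular error
and the dithering radius together until both are below $1/d$, and finishes with
gradient steps of size one. The parameter $r_0$ is a small universal power of two.

\begin{algorithm}[ht]
\caption{Dithered initialization and gradient descent}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Weights $W_i$, dither $\Xi$, measurement matrix $A$, measurements $b$
\STATE $u\gets\unit\big(B_{0,\pi/2}\tp R(\mu(e_0)e_0)\big)$, \ $r\gets r_0$
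\WHILE{$r\geq1/d$}
\STATE $u\gets\unit\Big(u+\dfrac{B_{u,r}\tp R(\mu(u)u)}{\mu(u)\,\zeta(r)}\Big)$, \ $r\gets r/2$
\ENDWHILE
\STATE $x_0\gets\mu(u)u$
\FOR{$t=0,1,2,\dots$}
\STATE $x_{t+1}\gets x_t+P_0\Lambda_{x_t}\tp R(x_t)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Steps 1--5 use $O(d^3\log(2d))$ forward and backward passes through the network and
$O(\log(2d))$ products with $A$ or $A\tp$. Each later iteration uses $O(1)$ of each.

\subsection{Main Results}

We state the deterministic guarantee first.

\begin{thm}[Deterministic Convergence Guarantee]\label{thm:det}
There are universal constants $r_0,\kappa>0$ with the following property. Let $G$
satisfy the JDC with constant $\kappa d^{-4}$ and let $A$ satisfy the TSCP with
constant $\kappa d^{-1/2}$. Then for every nonzero $x_*\in\R^k$, every $\eta$ with
$\|\eta\|\leq\kappa d^{-3/2}\|x_*\|$ and every $t\geq0$, Algorithm \ref{alg} is well
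defined and
\[
\|x_t-x_*\|\leq\frac{2^{-t}}d\|x_*\|+4\|\eta\|,\qquad
\|G(x_t)-G(x_*)\|\leq\frac{2^{1-t}}d\|x_*\|+8\|\eta\| .
\]
\end{thm}

The next two lemmas, proved in Section \ref{sec:gauss}, verify the hypotheses in the
Gaussian model. For a bounded set $T$ let $\rad(T)=\sup_{\tau\in T}\|\tau\|$ and
$w(T)=\E\sup_{\tau\in T}\ip\xi\tau$, where the expectation is over a standard Gaussian
vector $\xi$ only. The letters $c,C$ denote positive universal constants that may
change between occurrences.

\begin{lem}[JDC]\label{lem:JDC}
Let $0<\eps\leq cd^{-4}$, $h\geq Ck\log(1/\eps)$, and $n_i\geq C\eps^{-2}h$ for
$1\leq i\leq d$. With probability at least $1-Cd^7e^{-h}$, the network $G$ satisfies
the JDC with constant $\eps$, and $\rad(\T)\leq C$ and $w(\T)\leq C\sqrt h$.
\end{lem}

\begin{lem}[TSCP]\label{lem:TSCP}
Fix $G$ for which the conclusions of Lemma \ref{lem:JDC} hold. If $0<\delta\leq1$ and
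$m\geq C\delta^{-2}h$, then $A$ satisfies the TSCP with constant $\delta$ with
probability at least $1-Ce^{-h}$.
\end{lem}

\begin{cor}[Probabilistic Convergence Guarantee]\label{cor:main}
In the Gaussian model, let $H\geq k\log(2d)$ and suppose that
\[
m\geq CdH\qquad\text{and}\qquad n_i\geq Cd^8H\quad(1\leq i\leq d).
\]
With probability at least $1-e^{-H}$, the conclusion of Theorem \ref{thm:det} holds
simultaneously for all the signals and noise vectors allowed there.
\end{cor}

\begin{proof}
Apply the lemmas with $\eps=\kappa d^{-4}$, $\delta=\kappa d^{-1/2}$ and $h=C'H$. As
$e^H\geq2d$, a large universal $C'$ gives $h\geq Ck\log(1/\eps)$ and
$Cd^7e^{-h}\leq e^{-H}$.
\end{proof}

The choice $H=k\log(2d)$ gives the bounds in the abstract. Besides the gains in the
table above, the contraction factor improves from $1-c/d^2$ in \cite{HLV} to $1/2$.
The corollary also covers linear measurements $AG(x_*)+\eta$, since taking absolute
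values does not increase the noise.

Exact recovery requires $m\geq k$, because there is no continuous injection
$\R^k\to\R^m$ otherwise. Our bound is thus within a factor $O(d\log(2d))$ of optimal.
We do not know whether efficient algorithms need this factor. Our deterministic
conditions differ from those of \cite{HLV}, so the comparison is between guarantees in
the Gaussian model. We make no claim about the algorithm of \cite{HLV}, which starts
from an arbitrary point, at this sample size.

\section{Proof of Convergence Result in Deterministic Setting}

\subsection{Notation}

We write $a\lesssim a'$ for $a\leq Ca'$, and $a\asymp a'$ when also $a'\lesssim a$. The
symbol $O(a)$ stands for a scalar or vector of norm at most $Ca$. The number $\gamma$
is a sufficiently small universal power of two, and
\begin{equation}\label{eq:const}
r_0=\gamma^4,\qquad\kappa=\gamma^6,\qquad\eps=\kappa d^{-4},\qquad\delta=\kappa d^{-1/2}.
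\end{equation}
Implicit constants never depend on $\gamma$. Those in Lemmas
\ref{lem:ang}--\ref{lem:B}, and the smallness of $\kappa$ needed there, do not depend on
$L$ either.

\subsection{Sketch of Proof for Theorem \ref{thm:det}}

Suppose that $\|x_*\|=1$ and the current angular error is of order $r\geq1/d$.
\begin{itemize}
\item The network maps the unit sphere into a set of diameter $O(1/d)$. The residual
therefore has norm $O(1/d)$, however poor the current direction is.
\item The signal in $B_{u,r}\tp R$ is of order $r\zeta(r)$, where
$\zeta(r)\asymp(dr)^{-3}$. A single Jacobian has norm about one, but the average
$B_{u,r}$ has norm $O(\sqrt{\zeta(r)})$.
\item The measurement error is then $O(\delta\sqrt{\zeta(r)}/d)$. It is below the signal
once $\delta\ll(dr)^{-1/2}$, so accuracy of order $d^{-1/2}$ is enough at all scales.
\item Within distance $c/d$ of $x_*$, the Jacobian is nearly a fixed isometry and the
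gradient step halves the error.
\end{itemize}

\subsection{Preliminaries for Proofs}

Along a line, every preactivation is piecewise affine. If $f$ is piecewise affine, then
$(\relu f)'=\mathbf 1_{f>0}f'$ except at finitely many points. Induction over the layers gives
\begin{equation}\label{eq:secant}
G_i(y)-G_i(x)=\int_0^1\Lambda_{i,x+s(y-x)}(y-x)\,ds .
\end{equation}
Also $\Lambda_{i,x}$ is unchanged by positive scaling of $x$. Hence
$G(y)-G(x)\in\|y-x\|\conv\T_1$ for $x,y\in E_{01}$. Inequalities \eqref{eq:M1} and
\eqref{eq:M2} extend to $\tau,\tau'\in\conv\T$ by convexity.

The following two lemmas are proved in Section \ref{sec:supp}.

\begin{lem}\label{lem:ang}
The function $g$ increases on $[0,\pi]$, with $g(\theta)\leq\min(\theta,\pi/2)$. For
$0<\theta\leq\pi/2$,
\[
\theta_i\asymp\frac\theta{1+i\theta},\qquad
\zeta_i(\theta)\asymp(1+i\theta)^{-3},\qquad
0\leq-(\log\zeta)'(\theta)\lesssim\frac1\theta .
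\]
In particular $\zeta(r)\asymp(dr)^{-3}\gtrsim d^{-3}$ for $1/d\leq r\leq\pi/2$.
\end{lem}

\begin{lem}\label{lem:geo}
Let $G$ satisfy the JDC on $E$ with constant $\eps=\kappa d^{-4}$, where $\kappa$ is
sufficiently small, and regard the Jacobians as maps on $E$. Let $x,y,v\in E$ be unit
vectors, $\theta=\angle(x,y)$ and $\varphi_i=\angle(G_i(x),G_i(y))$.
\begin{enumerate}
\item[(a)] $\|\Lambda_{i,x}\tp\Lambda_{i,y}-I\|\leq i\eps+Ci\|x-y\|$. Moreover
$\|\Lambda_{i,x}\|\leq2$, $\frac12\leq\|G_i(x)\|\leq2$, and $G_i$ is $2$-Lipschitz on
$E$. This part uses the JDC only for layers $1,\dots,i$.
\item[(b)] $|\cos\varphi_i-\cos\theta_i|\lesssim i\eps$, $\varphi_i\lesssim1/(i+1)$ and
$\|G(x)-G(y)\|\lesssim1/d$.
\item[(c)] If $1/d\leq\theta\leq\pi/2$ and $v\perp x$, then
$\ip{\Lambda_xv}{G(y)}=(1+O(\kappa))\zeta(\theta)\ip vy+O(\kappa d^{-3})$.
\item[(d)] If in (c) also $v\perp y$, then $|\ip{\Lambda_xv}{\Lambda_yv}|\lesssim\zeta(\theta)$.
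\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{thm:det}}

Assume the hypotheses of the theorem, with the constants \eqref{eq:const}. Multiplying
$b$ by a positive number multiplies each $x_t$ by the same number, so we take
$\|x_*\|=1$.

\subsubsection{Uniform control over dithered Jacobians and residuals}

\begin{lem}\label{lem:B}
For admissible $(u,r)$ we have $\|B_{u,r}\|\lesssim\sqrt{\zeta(r)}$. If
$y\in\Sph^{k-1}\cup\{e_0\}$, $\ip uy\geq0$ and $\beta=\cos^{-1}(\ip uy\cos r)$, then
\[
B_{u,r}\tp G(y)=\zeta(\beta)P_uy+O\big(\kappa\zeta(\beta)\|P_uy\|+\kappa d^{-3}\big).
\]
\end{lem}

\begin{proof}
Let $v\in\R^k\cap u^\perp$ be a unit vector. It is orthogonal to every unit vector
$z_\ell=z_\ell(u)$. For $\ell\neq\ell'$ we have $\ip{z_\ell}{z_{\ell'}}=\cos^2r$, so
$\angle(z_\ell,z_{\ell'})\in[r,\pi/2]$. Expand $\|B_{u,r}v\|^2$ as a double sum, and use
Lemma \ref{lem:geo}(a) on the diagonal and (d) off it. Since $\zeta$ decreases,
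$\|B_{u,r}v\|^2\leq4/N+C\zeta(r)\lesssim\zeta(r)$. Next,
$\angle(z_\ell,y)=\beta\in[r,\pi/2]$ for each $\ell$. Apply Lemma \ref{lem:geo}(c) in
$E_{0\ell}$ with $x=z_\ell$ and average over $\ell$ to get the second claim.
\end{proof}

Together with Lemma \ref{lem:geo}(a,b), this gives $\rad(\T)\lesssim1$, using only the
JDC. By \eqref{eq:M1}, $\|A\tau\|\lesssim1$ on $\T$. More precisely,
$\|A\tau\|^2\leq1+d\eps+\delta\leq4$ on $\T_1$, and
$\|AG(u)\|^2\geq1-d\eps-\delta\geq1/4$ for unit $u\in E_{01}$. For such $u$ it follows that
\begin{equation}\label{eq:mu}
\|AG(u)-AG(x_*)\|\lesssim\min(\|u-x_*\|,d^{-1}),\qquad
|\mu(u)-1|\lesssim\min(\|u-x_*\|,d^{-1})+\|\eta\| .
\end{equation}

For nonzero $x\in\R^k$ put $\sigma=\sgn(AG(x))$, $J=J(x,x_*)$ and
$\omega=\sigma\odot|AG(x_*)|-AG(x_*)$. These depend only on the direction of $x$, and
\begin{equation}\label{eq:res}
R(x)=A\tp\big(A(G(x_*)-G(x))+\omega+\sigma\odot\eta\big).
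\end{equation}
The vector $\omega$ vanishes off $J$. For $j\in J$ we have
$|\omega_j|\leq2|(AG(x_*))_j|\leq2|(AG(x_*)-AG(x))_j|$. Therefore, for any $\tau$,
\begin{equation}\label{eq:omega}
|\ip{A\tau}\omega|\leq2\|(A\tau)_J\|\,\|(AG(x_*)-AG(x))_J\| .
\end{equation}

\subsubsection{The initial direction}

\begin{lem}\label{lem:init}
Step 1 is well defined and returns $u$ with $\angle(u,x_*)\leq\gamma r_0$.
\end{lem}

\begin{proof}
Write $B=B_{0,\pi/2}$, $p=G(e_0)$, $q=G(x_*)$, $\mu=\mu(e_0)$, $\sigma=\sgn(Ap)$ and
$\varphi=\angle(p,q)$. Recall that $\zeta(\pi/2)\asymp d^{-3}$. For unit $v\in\R^k$ and
$\tau=Bv\in\sqrt{\zeta(\pi/2)}\,\T_3$,
\[
\ip\tau{R(\mu e_0)}=\ip{A\tau}{\sigma\odot|Aq|-Ap}+(1-\mu)\ip{A\tau}{Ap}
+\ip{A\tau}{\sigma\odot\eta}.
\]
Apply \eqref{eq:M3} to the first term and \eqref{eq:M1} to the second, noting that
$p\in\T_1$ and $|1-\mu|\lesssim1/d$. This gives
\[
B\tp R(\mu e_0)=B\tp\big(\Phi(p,q)-\mu p\big)+O\big(d^{-3/2}(\delta/d+\|\eta\|)\big),
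\]
and the error is $O(\kappa d^{-3})$. By Lemma \ref{lem:B}, $B\tp p=O(\kappa d^{-3})$ and
$B\tp q=\zeta(\pi/2)x_*+O(\kappa d^{-3})$. So \eqref{eq:Phi} yields
\[
B\tp R(\mu e_0)=\zeta(\pi/2)\big[(1-2\varphi/\pi)x_*+O(\kappa)\big].
\]
Lemmas \ref{lem:ang} and \ref{lem:geo}(b) give
$\cos\varphi\geq\cos g(\pi/2)-C\kappa=1/\pi-C\kappa\geq1/4$, so $1-2\varphi/\pi\geq1/10$.
The vector above is thus nonzero and makes an angle $O(\kappa)=O(\gamma^6)$ with $x_*$.
This is at most $\gamma^5=\gamma r_0$ for small $\gamma$.
\end{proof}

\subsubsection{Convergence to a neighborhood of $x_*$}

\begin{lem}\label{lem:coarse}
Let $(u,r)$ be admissible, $r\leq r_0$ and $\theta=\angle(u,x_*)\leq\gamma r$. Then Step 3
is well defined and returns a unit vector at angle at most $\gamma r/2$ from $x_*$.
\end{lem}

\begin{proof}
Write $B=B_{u,r}$ and $\mu=\mu(u)$. By \eqref{eq:mu}, $|\mu-1|\lesssim1/d\leq r$, so
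$\mu\geq1/2$. For unit $v$ and $\tau=Bv\in\sqrt{\zeta(r)}\,\T_3$, identity \eqref{eq:res} gives
\[
\ip\tau{R(\mu u)}=\ip{A\tau}{A(G(x_*)-G(u))}+(1-\mu)\ip{A\tau}{AG(u)}
+\ip{A\tau}\omega+\ip{A\tau}{\sigma\odot\eta}.
\]
Here $G(x_*)-G(u)\in d^{-1}\T_2$ and $G(u)\in\T_1$. By \eqref{eq:M1}, removing $A$ from
the first two terms costs $O(\sqrt{\zeta(r)}\,\delta/d)$. By \eqref{eq:omega} at $x=u$,
\eqref{eq:M2} and \eqref{eq:mu}, the third term is
$O(\sqrt{\zeta(r)}\,d^{-1}(\delta+d^{-1/2}))$. The fourth is $O(\sqrt{\zeta(r)}\|\eta\|)$. Hence
\[
B\tp R(\mu u)=B\tp G(x_*)-\mu B\tp G(u)+O\big(\sqrt{\zeta(r)}\,d^{-3/2}\big).
\]
Lemma \ref{lem:B} gives $B\tp G(u)=O(d^{-3})$. For $y=x_*$ the angle in that lemma
satisfies $r\leq\beta\leq r+\theta\leq(1+\gamma)r$, so
$\zeta(\beta)=(1+O(\gamma))\zeta(r)$ by Lemma \ref{lem:ang}. Also
$\|P_ux_*\|=\sin\theta\leq\gamma r$. Dividing by $\mu\zeta(r)$ and using
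$\zeta(r)\asymp(dr)^{-3}$, we obtain
\[
\frac{B\tp R(\mu u)}{\mu\zeta(r)}
=P_ux_*+O\big((\gamma+\kappa+r)\gamma r+r^3+r^{3/2}\big)=P_ux_*+O(\gamma^2r),
\]
where the last step uses $r\leq\gamma^4$. Finally $u+P_ux_*=x_*+(1-\cos\theta)u$. So the
vector normalized in Step 3 is $x_*+O(\gamma^2r)$, which proves the claim for small $\gamma$.
\end{proof}

\subsubsection{Convergence to $x_*$ up to noise}

\begin{lem}\label{lem:local}
If $x\in\R^k$ and $\Delta=\|x-x_*\|\leq\sqrt\gamma/d$, then
$\|x+P_0\Lambda_x\tp R(x)-x_*\|\leq\Delta/2+2\|\eta\|$.
\end{lem}

\begin{proof}
Let $v\in\R^k$ be a unit vector and $\tau=\Lambda_xv\in\T_1$. Every $y$ on the segment
from $x$ to $x_*$ has $\|\hat y-\hat x\|\lesssim\Delta$. By \eqref{eq:M1},
\eqref{eq:secant} and Lemma \ref{lem:geo}(a),
\[
\ip{A\tau}{A(G(x_*)-G(x))}=\ip v{x_*-x}+O\big((\delta+d\eps+d\Delta)\Delta\big).
\]
We have $J(x,x_*)=J(\hat x,x_*)$ and $G(x_*)-G(x)\in\Delta\conv\T_1$. Therefore
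\eqref{eq:omega}, \eqref{eq:M2} and \eqref{eq:mu} give
$|\ip{A\tau}\omega|\lesssim(\delta+\sqrt\Delta)\Delta$. Lastly
$|\ip{A\tau}{\sigma\odot\eta}|\leq2\|\eta\|$. Inserting these bounds in \eqref{eq:res},
\[
|\ip v{x+P_0\Lambda_x\tp R(x)-x_*}|\leq C\gamma^{1/4}\Delta+2\|\eta\| .
\]
Take the supremum over $v$, with $\gamma$ small.
\end{proof}

\subsubsection{Final proof of Theorem \ref{thm:det}}

\begin{proof}
By Lemmas \ref{lem:init} and \ref{lem:coarse}, $\angle(u,x_*)\leq\gamma r$ whenever the
condition in Step 2 is tested. On exit $r<1/d$, so \eqref{eq:mu} gives
$\|x_0-x_*\|\leq C\gamma/d\leq\sqrt\gamma/d$. Since $4\|\eta\|\leq\sqrt\gamma/d$, Lemma
\ref{lem:local} keeps all iterates in the ball of radius $\sqrt\gamma/d$ about $x_*$.
Summing its recursion gives $\|x_t-x_*\|\leq2^{-t}/d+4\|\eta\|$. The second bound
follows because $G$ is $2$-Lipschitz on $\R^k$.
\end{proof}

\subsection{Supplementary Results}\label{sec:supp}

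\begin{proof}[Proof of Lemma \ref{lem:ang}]
Direct calculation gives
\begin{equation}\label{eq:gprime}
\cos g(\theta)=\cos\theta+\frac{\sin\theta-\theta\cos\theta}\pi,\qquad
\frac{\mathrm d\cos g(\theta)}{\mathrm d\cos\theta}=1-\frac\theta\pi .
\end{equation}
So $g$ increases from $0$ to $\pi/2$, satisfies $g(\theta)<\theta$ for $\theta>0$, and
has the expansion $g(\theta)=\theta-\theta^2/(3\pi)+O(\theta^3)$. The function
$1/g(\theta)-1/\theta$ is positive and continuous on $(0,\pi/2]$, with limit $1/(3\pi)$
at zero. It thus lies between two positive constants, and
$1/\theta_i\asymp1/\theta+i$. In particular $\sum_i\theta_i^2\lesssim1$.

The expansion also gives $\log(1-\theta/\pi)=3\log(g(\theta)/\theta)+O(\theta^2)$ on
$(0,\pi/2]$. Summing along the orbit yields $\zeta_i(\theta)\asymp(\theta_i/\theta)^3$.
By \eqref{eq:gprime} and the chain rule,
$\theta_i'=\zeta_i(\theta)\sin\theta/\sin\theta_i\lesssim(1+i\theta)^{-2}$. Hence
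$-(\log\zeta)'=\sum_{i<d}\theta_i'/(\pi-\theta_i)$ lies in $[0,C/\theta]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
(a) Since $Q_{p,p}=I$ for $p\neq0$, induction with $x=y$ gives
$\|\Lambda_{i,x}\tp\Lambda_{i,x}-I\|\leq i\eps$ and $G_i(x)\neq0$. The norm bounds
follow, and \eqref{eq:secant} gives the Lipschitz bound. Hence
$\varphi_j\lesssim\|x-y\|$ for $j\leq i$. By \eqref{eq:Q},
$\|Q_{G_j(x),G_j(y)}-I\|\leq\varphi_j$. So each layer changes
$\Lambda_{j,x}\tp\Lambda_{j,y}$ by at most $\eps+C\|x-y\|$ in norm.

(b) By \eqref{eq:Q}, $\ip p{Q_{p,q}q}=\|p\|\|q\|\cos g(\angle(p,q))$. The JDC therefore gives
\[
\ip{G_i(x)}{G_i(y)}=\|G_{i-1}(x)\|\|G_{i-1}(y)\|\cos g(\varphi_{i-1})+O(\eps),
\]
and in particular $\|G_i(x)\|=\|G_{i-1}(x)\|+O(\eps)$, and likewise for $y$. Thus
$\cos\varphi_i=\cos g(\varphi_{i-1})+O(\eps)$. By \eqref{eq:gprime} the map
$\cos\theta\mapsto\cos g(\theta)$ is $1$-Lipschitz, which proves the first claim. Since
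$\theta_1\leq\pi/2$, Lemma \ref{lem:ang} gives $\theta_i\lesssim1/(i+1)$. So
$\varphi_i^2\lesssim1-\cos\varphi_i\lesssim\theta_i^2+i\eps\lesssim(i+1)^{-2}$. The last
claim follows since $G(x)$ and $G(y)$ have norm $1+O(d\eps)$.

(c) Put $X_i=\ip{\Lambda_{i,x}v}{G_i(y)}$ and $Z_i=\prod_{j<i}(1-\varphi_j/\pi)$. By the
JDC with $v'=y$ and \eqref{eq:Q},
\[
X_{i+1}=\Big(1-\frac{\varphi_i}\pi\Big)X_i+
\frac{\sin\varphi_i}\pi\frac{\|G_i(y)\|}{\|G_i(x)\|}
\ip{\Lambda_{i,x}v}{G_i(x)}+O(\eps).
\]
As $v\perp x$, part (a) gives $|\ip{\Lambda_{i,x}v}{G_i(x)}|\leq i\eps$. By (b) the
middle term is then $O(\eps)$. Hence
\begin{equation}\label{eq:X}
X_i=Z_i\ip vy+O(i\eps).
\end{equation}
Lemma \ref{lem:ang} gives $c/d\leq\theta_i\leq\pi/2$ for $i\leq d$. For
$\theta_i\leq\pi/2$ the product formula for a difference of cosines shows that
$|\cos\varphi_i-\cos\theta_i|\gtrsim\theta_i|\varphi_i-\theta_i|$. By (b), therefore,
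\begin{equation}\label{eq:phi}
|\varphi_i-\theta_i|\lesssim d^2\eps\qquad\text{and}\qquad\sin\varphi_i\gtrsim1/d .
\end{equation}
Every factor of $\zeta(\theta)$ is at least $1/2$, so
$Z_d=(1+O(d^3\eps))\zeta(\theta)=(1+O(\kappa))\zeta(\theta)$. Now use \eqref{eq:X}.

(d) By (a) and \eqref{eq:X}, applied also with $x$ and $y$ exchanged, each of
$\Lambda_{i,x}v$ and $\Lambda_{i,y}v$ has inner product $O(d\eps)$ with both $G_i(x)$ and
$G_i(y)$. Their projections onto $\spn(G_i(x),G_i(y))$ thus have norm
$O(d\eps/\sin\varphi_i)$. Put $Y_i=\ip{\Lambda_{i,x}v}{\Lambda_{i,y}v}$. The JDC,
\eqref{eq:Q} and \eqref{eq:phi} give
\[
Y_{i+1}=(1-\varphi_i/\pi)Y_i+O(d^2\eps^2/\sin\varphi_i+\eps)=(1-\varphi_i/\pi)Y_i+O(\eps).
\]
So $|Y_d|\leq Z_d+Cd\eps\lesssim\zeta(\theta)$.
\end{proof}

\section{Gaussian Matrices Satisfy the JDC and the TSCP}\label{sec:gauss}

We proceed in three steps.
\begin{enumerate}
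\item We control a single Gaussian matrix on a fixed set, including its restrictions
to all small sets of rows.
\item We use this to carry a bound on Gaussian widths through the layers.
\item We apply the first two steps to $\T$.
\end{enumerate}
In this section $\eps$ and $\delta$ are free parameters, as in Lemmas \ref{lem:JDC} and
\ref{lem:TSCP}.

\subsection{Concentration Over a Fixed Set}

We use the following standard facts; see \cite{Ver}.
\begin{enumerate}
\item[(F1)] The sphere $\Sph^{K-1}$ has an $s$-net with at most $(3/s)^K$ points for $0<s\leq1$.
\item[(F2)] A $\rho$-Lipschitz function of a standard Gaussian vector exceeds its mean by
more than $\rho\sqrt{2s}$ with probability at most $e^{-s}$.
\item[(F3)] $w(T+T')=w(T)+w(T')$, $w(\conv T)=w(T)$, and $w(MT)\leq\|M\|w(T)$ for linear $M$.
\item[(F4)] If $\rad(T_j)\leq\rho$ for $j\leq M$, then
$w(\bigcup_jT_j)\leq\max_jw(T_j)+\rho\sqrt{2\log M}$.
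\item[(F5)] A standard Gaussian matrix $\Gamma$ with $s$ rows satisfies
$\E\rad(\Gamma T)\leq w(T)+\sqrt s\rad(T)$.
\end{enumerate}
We also use Dirksen's bound \cite[Theorem 5.5]{Dir}. Let $a_1,\dots,a_n$ be i.i.d.\ and
let $\mathcal F$ be a class of functions with $\|f(a_1)\|_{\psi_2}\leq\rho$. Let
$\gamma_2$ be its Talagrand functional in the $\psi_2$ metric. For $s\geq1$, with
probability at least $1-e^{-s}$,
\begin{equation}\label{eq:dirksen}
\sup_{f\in\mathcal F}\Big|\frac1n\sum_jf(a_j)^2-\E f^2\Big|\lesssim
\frac{\gamma_2^2}n+\frac{\rho\gamma_2}{\sqrt n}+\rho^2\Big(\sqrt{\frac sn}+\frac sn\Big).
\end{equation}

In the next two lemmas $n$ is an arbitrary integer, and $T$ is a fixed symmetric set
with $0\in T$, $\rad(T)\leq\rho$ and $w(T)^2\leq h$, where $1\leq h\leq n$. Constants
may depend on $\rho$, which will always be universal.

\begin{lem}\label{lem:prod}
Let $a_1,\dots,a_n$ be independent standard Gaussian vectors. Let $(f_\tau)_{\tau\in T}$
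satisfy $f_0=0$ and $|f_\tau(a)-f_{\tau'}(a)|\leq|\ip a{\tau-\tau'}|$, and let
$(\tilde f_\tau)_{\tau\in T}$ satisfy the same. With probability at least $1-2e^{-2h}$,
\[
\sup_{\tau,\tau'\in T}\Big|\frac1n\sum_jf_\tau(a_j)\tilde f_{\tau'}(a_j)
-\E f_\tau\tilde f_{\tau'}\Big|\lesssim\sqrt{h/n}.
\]
\end{lem}

\begin{proof}
The $\psi_2$ increments of the two classes $\{f_\tau\pm\tilde f_{\tau'}\}$ are at most a
constant times the Euclidean distance on $T\times T$. Their $\psi_2$ radii are thus
$O(\rho)$. Talagrand's majorizing measure theorem \cite[Section 8.6]{Ver} gives
$\gamma_2\lesssim w(T\times T)\leq2\sqrt h$. Apply \eqref{eq:dirksen} to both classes with
$s=2h$, and polarize.
\end{proof}

Write $\psi(\alpha)=\sqrt{\alpha\log(e/\alpha)}$ for $0<\alpha\leq1$. We will use twice that
\begin{equation}\label{eq:lip}
|w(MT)-w(M'T)|\leq\rad(T)\,\E\|(M-M')\tp\xi\|\leq\rad(T)\|M-M'\|_F .
\end{equation}

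\begin{lem}\label{lem:few}
Let $V$ have $n$ rows and i.i.d.\ $\mathcal N(0,1/n)$ entries. Let $K\leq h$, and let $F$
be a fixed map on $\Sph^{K-1}$ with $\|F(x)\|\geq1/2$ and $F(x)-F(y)\in\|x-y\|\conv T$.
Suppose $0<\alpha\leq1$ and $\alpha n\geq Ch\log(e/\alpha)$. With probability at least
$1-5e^{-\alpha n/24}$, we have $\rad(VT)\lesssim1$ and the following.
\begin{enumerate}
\item[(i)] For every $J$ with $|J|\leq\alpha n$, $\rad((VT)_J)\lesssim\psi(\alpha)$ and
$w((VT)_J)\lesssim\psi(\alpha)\sqrt h$.
\item[(ii)] For every $x\in\Sph^{K-1}$ and every $z$ with $\|z-VF(x)\|\leq\alpha^{3/2}/32$,
at most $\alpha n$ indices $j$ satisfy $z_j(VF(x))_j\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $\psi=\psi(\alpha)$. By (F3) it suffices to treat $|J|=\lfloor\alpha n\rfloor$,
and there are at most $e^{n\psi^2}$ such sets. Fix one. By (F5),
$\E\rad((VT)_J)\leq\sqrt{h/n}+\rho\sqrt\alpha\lesssim\psi$. Given $\xi$, the vector
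$V\tp\xi_J$ is Gaussian with covariance $\|\xi_J\|^2I/n$. Hence
$\E w((VT)_J)=w(T)\,\E\|\xi_J\|/\sqrt n\leq\sqrt{\alpha h}$. Both quantities are
$\rho/\sqrt n$-Lipschitz functions of $\sqrt nV$, the second by \eqref{eq:lip}. Use (F2)
with $s=2n\psi^2$ and a union bound. This proves (i) with failure probability at most
$2e^{-\alpha n}$. The same argument at $\alpha=1$ gives $\rad(VT)\lesssim1$ with failure
probability at most $2e^{-n}$.

(ii) Put $\nu=\alpha/(8\sqrt n)$ and take a $c\alpha^{3/2}$-net of the sphere. For a net
point $x'$, each event $|(VF(x'))_j|\leq\nu$ has probability at most $\alpha/4$. By
Chernoff's bound, at most $\alpha n/2$ of these independent events occur, except with
probability $e^{-\alpha n/12}$. The net has at most $e^{\alpha n/24}$ points, so this
holds at all of them except with probability $e^{-\alpha n/24}$.

Given $x$ and $z$, let $x'$ be the net point nearest to $x$. Since $\rad(VT)\lesssim1$
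and $c$ is small, both $z$ and $VF(x)$ are within $\alpha^{3/2}/16$ of $VF(x')$. Each
therefore differs from $VF(x')$ by $\nu$ or more in at most
$\alpha^3/(256\nu^2)=\alpha n/4$ coordinates. Outside these three exceptional sets,
$z_j$ and $(VF(x))_j$ have the same strict sign.
\end{proof}

\subsection{Uniform Concentration Across the Layers}

\begin{prop}\label{prop:net}
Consider a Gaussian network with input space $\R^K$, and put
$S_i=\{\Lambda_{i,x}v:\|x\|=1,\ \|v\|\leq1\}$. Let $0<\eps\leq cd^{-4}$,
$h\geq CK\log(1/\eps)$, and $n_i\geq C\eps^{-2}h$ for $1\leq i\leq d$. With probability at
least $1-Cde^{-h}$, the JDC holds on $\R^K$ with constant $\eps$, $w(S_d)\leq\sqrt h$,
and for every unit $x$,
\begin{equation}\label{eq:localwidth}
w\big(\{(\Lambda_y-\Lambda_x)v:\ \|y\|=1,\ \|y-x\|\leq\eps^3,\ \|v\|\leq1\}\big)
\leq d^{-3/2}\sqrt h .
\end{equation}
\end{prop}

\begin{proof}
Implicit constants below do not depend on the constants in the hypotheses. Fix an
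$\eps^3$-net $\Net$ of the sphere as in (F1); then $|\Net|^2\leq e^h$. For $x'\in\Net$ let
\[
T_i(x')=\{(\Lambda_{i,x}-\Lambda_{i,x'})v:\ \|x\|=1,\ \|x-x'\|\leq2\eps^3,\ \|v\|\leq1\}.
\]
Define $\Omega_0=0$ and $\Omega_i=(1+1/d)\Omega_{i-1}+\eps^{2/3}\sqrt h$. For $i\leq d$ we
have $\Omega_i\leq2d\eps^{2/3}\sqrt h\leq\frac12d^{-3/2}\sqrt h$. We show by induction that
\begin{equation}\label{eq:ind}
\text{the JDC holds for layers }1,\dots,i,\qquad w(S_i)\leq\sqrt h,\qquad
\max_{x'\in\Net}w(T_i(x'))\leq\Omega_i,
\end{equation}
each layer adding $O(e^{-h})$ to the failure probability. This suffices, because the set
in \eqref{eq:localwidth} lies in $T_d(x')-T_d(x')$ for the net point $x'$ nearest to $x$.

For $i=0$, $S_0$ is the unit ball and $T_0(x')=\{0\}$. Now condition on
$W_1,\dots,W_{i-1}$ satisfying \eqref{eq:ind} at level $i-1$. Abbreviate $W=W_i$,
$n=n_i$, $D_x=D_{i,x}$, $F=G_{i-1}$, $S=S_{i-1}$ and $\lambda=h/n\leq\eps^2$. By Lemma
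\ref{lem:geo}(a) and \eqref{eq:secant}, the pair $(F,S)$ meets the hypotheses on $(F,T)$
in Lemma \ref{lem:few}, with $\rho=2$.

Let $\alpha_\ell=2^{-\ell}\eps^{3/2}$ for $0\leq\ell\leq\ell_*$, where $\ell_*$ is the
last index with $\alpha_{\ell_*}\geq\lambda^{7/8}$. Then
$\alpha_\ell n\geq h\alpha_\ell^{-1/7}$. For small $\eps$, Lemma \ref{lem:few} therefore
applies to $V=W/\sqrt2$ at every $\alpha_\ell$, with total failure probability
$\sum_\ell5e^{-\alpha_\ell n/24}\lesssim e^{-h}$. We work on the resulting event. By part
(ii) and $\rad(VS)\lesssim1$, there is a universal $c_1\in(0,1)$ such that, for unit $x,y$,
\begin{equation}\label{eq:flip}
\|x-y\|\leq2c_1\alpha_\ell^{3/2}\quad\Longrightarrow\quad
D_x-D_y\text{ has at most }\alpha_\ell n\text{ nonzero entries}.
\end{equation}
Note that $2\eps^3\leq c_1\alpha_0^{3/2}$ for small $\eps$.

\paragraph{Step 1: The JDC at layer $i$.}
For $x',y'\in\Net$ apply Lemma \ref{lem:prod} with
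$f_\tau(a)=\mathbf 1_{\ip a{F(x')}>0}\ip a\tau$ and
$\tilde f_\tau(a)=\mathbf 1_{\ip a{F(y')}>0}\ip a\tau$. Except with probability
$2e^{-h}$, for all such pairs and all $\tau,\tau'\in S$,
\[
|\ip{D_{x'}W\tau}{D_{y'}W\tau'}-\ip\tau{Q_{F(x'),F(y')}\tau'}|\lesssim\sqrt\lambda .
\]
Let $x,y$ be unit vectors with nearest net points $x',y'$. By \eqref{eq:flip}, the
diagonal matrix $D_xD_y-D_{x'}D_{y'}$ is supported on the union of two sets of size at
most $\alpha_0n$. By Lemma \ref{lem:few}(i), passing from $(x',y')$ to $(x,y)$ changes
the first inner product by $O(\psi(\alpha_0)^2)$. The angles $\angle(F(x),F(x'))$ and
$\angle(F(y),F(y'))$ are $O(\eps^3)$, so the indicators defining $Q$ change on an event
of probability $O(\eps^3)$. By Cauchy--Schwarz the second inner product changes by
$O(\eps^{3/2})$. The total error is $O(\sqrt\lambda+\eps^{3/2}\log(1/\eps))$, which is at
most $\eps$ under our hypotheses.

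\paragraph{Step 2: Neurons that change state.}
Fix $x'\in\Net$ and let
\[
U=\{(D_x-D_{x'})W\tau:\ \|x\|=1,\ \|x-x'\|\leq2\eps^3,\ \tau\in S\}.
\]
Put $x^{(0)}=x'$. For $1\leq\ell\leq\ell_*$ let $x^{(\ell)}$ be the point nearest to $x$
in a fixed $c_1\alpha_\ell^{3/2}$-net as in (F1). Then
\[
D_x-D_{x'}=\sum_{\ell<\ell_*}(D_{x^{(\ell+1)}}-D_{x^{(\ell)}})+(D_x-D_{x^{(\ell_*)}}).
\]
By \eqref{eq:flip}, the term of index $\ell$ is diagonal with entries in $\{0,\pm1\}$, at
most $\alpha_\ell n$ of them nonzero. The same holds for the last term with
$\ell=\ell_*$. By Lemma \ref{lem:few}(i), any such matrix maps $WS$ to a set of radius
$O(\psi(\alpha_\ell))$ and width $O(\psi(\alpha_\ell)\sqrt h)$.

As $x$ varies, the term of index $\ell<\ell_*$ takes at most
$\exp(CK\log(1/\alpha_\ell))$ values. Counting all supports and signs, the last term
takes at most $\exp(3n\psi(\alpha_{\ell_*})^2)$ values. By (F3), (F4), $K\leq h$ and
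$\alpha_{\ell_*}<2\lambda^{7/8}$,
\begin{align*}
w(U)&\lesssim\sqrt h\sum_{\ell\leq\ell_*}\sqrt{\alpha_\ell}\log(1/\alpha_\ell)
+\sqrt n\,\psi(\alpha_{\ell_*})^2\\
&\lesssim\sqrt h\,\big(\eps^{3/4}\log(1/\eps)+\lambda^{3/8}\log(1/\lambda)\big)
\lesssim\eps^{3/4}\log(1/\eps)\sqrt h .
\end{align*}
This bound does not grow with $n$.

\paragraph{Step 3: A frozen activation pattern.}
Fix $x'\in\Net$. Write $D=D_{x'}$, $T=T_{i-1}(x')$, $p=\unit(F(x'))$ and $\Pi=I-pp\tp$.
The set $T$ is symmetric with radius at most $4$. The matrix $D$ is a function of $Wp$,
which is independent of $W\Pi$. By Bernstein's inequality, except with probability $4e^{-2h}$,
\[
\|DWp\|^2=1+O(\eps)\qquad\text{and}\qquad(2/n)\operatorname{tr}D=1+O(\eps).
\]
Condition on such a value of $Wp$, and on nothing else about $W$. Let $\xi,\xi'$ be
independent standard Gaussian vectors and $\chi=\sqrt{2/n}\,\|D\xi\|$. Averaging over
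$W\Pi$ gives
\[
\E\,w(DWT)=\E\sup_{\tau\in T}\big[\ip\xi{DWp}\ip p\tau+\chi\ip{\xi'}{\Pi\tau}\big].
\]
The variable $\chi^2$ has mean $1+O(\eps)$ and variance at most $8/n$, so
$\E|\chi-1|\leq\E|\chi^2-1|\lesssim\eps$. Replacing $\chi$ by $1$ thus costs at most
$C\eps\,w(\Pi T)\leq C\eps\,w(T)$. What remains equals $w(MT)$ for
$M=\|DWp\|pp\tp+\Pi$, and $\|M\|\leq1+C\eps$. Hence $\E\,w(DWT)\leq(1+C\eps)w(T)$. By
\eqref{eq:lip} and (F2), except with probability $e^{-2h}$,
\[
w(DWT)\leq(1+C\eps)w(T)+C\eps .
\]
A union bound gives this for all $x'\in\Net$, except with probability $5e^{-h}$.

\paragraph{Step 4: Closing the induction.}
The identity
\[
\Lambda_{i,x}-\Lambda_{i,x'}=D_{x'}W(\Lambda_{i-1,x}-\Lambda_{i-1,x'})
+(D_x-D_{x'})W\Lambda_{i-1,x}
\]
shows that $T_i(x')\subset DWT+U$. By Steps 2 and 3, for small $\eps$,
\[
w(T_i(x'))\leq(1+C\eps)\Omega_{i-1}+C\eps^{3/4}\log(1/\eps)\sqrt h\leq\Omega_i .
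\]
Finally, split $S_i$ according to the net point $x'$ nearest to $x$. By Step 1 and Lemma
\ref{lem:geo}(a), each part has radius at most $2$. It lies in
$\Lambda_{i,x'}S_0+T_i(x')$, so it has width at most $2\sqrt K+\Omega_i$. By (F4) and the
lower bound on $h$,
\[
w(S_i)\leq2\sqrt K+\tfrac12\sqrt h+2\sqrt{2\log|\Net|}\leq\sqrt h.\qedhere
\]
\end{proof}

\subsection{Application to the Test Set}

\begin{proof}[Proof of Lemma \ref{lem:JDC}]
The restriction of $G$ to each $E_{\ell\ell'}$ is a Gaussian network with $K=k+2$ inputs,
and there are at most $d^6$ such subspaces. Except with probability $Cd^7e^{-h}$, the
conclusions of Proposition \ref{prop:net} hold on all of them. This gives the JDC, and
$\rad(\T)\lesssim1$ as noted after Lemma \ref{lem:B}. By (F4) it remains to bound the
widths of $\T_1$, $\T_2$ and $\T_3$. The proposition gives $w(\T_1)\leq\sqrt h$.

For $\T_2$, replace $x$ and $y$ by their nearest points in a $(1/d)$-net of the sphere of
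$E_{01}$. By \eqref{eq:secant}, $\T_2\subset\T_2'+2\conv\T_1$, where $\T_2'\subset\T_2$ has
at most $(3d)^{2K}$ elements. So
$w(\T_2)\lesssim\sqrt{K\log(3d)}+\sqrt h\lesssim\sqrt h$.

For $\T_3$, fix a power of two $r\in[1/d,1]$ and a point $u'$ in an $\eps^3$-net of
$\Sph^{k-1}$. For unit $u$ with $\|u-u'\|\leq\eps^3$ and for $\|v\|\leq1$,
\[
B_{u,r}v=\frac1N\sum_\ell(\Lambda_{z_\ell(u)}-\Lambda_{z_\ell(u')})P_uv
+\frac1N\sum_\ell\Lambda_{z_\ell(u')}P_uv .
\]
Since $\|z_\ell(u)-z_\ell(u')\|\leq\eps^3$, \eqref{eq:localwidth} and (F3) show that the
first term ranges over a set of width at most
$d^{-3/2}\sqrt h\lesssim\sqrt{\zeta(r)h}$. The second term lies in a fixed subspace of
dimension at most $k$. Its norm is at most
$\|B_{u',r}\|+2\|P_u-P_{u'}\|\lesssim\sqrt{\zeta(r)}$. The part of $\T_3$ belonging to
$(u',r)$ therefore has width $O(\sqrt h)$. The part belonging to $(0,\pi/2)$ has
dimension at most $k$, hence width $O(\sqrt k)$. There are at most
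$1+(1+\log_2d)(3/\eps^3)^k\leq e^h$ parts, so (F4) gives $w(\T_3)\lesssim\sqrt h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:TSCP}]
The set $\T$ is symmetric, contains $0$, and is independent of $A$. We apply Lemmas
\ref{lem:prod} and \ref{lem:few} with $T=\T$, $n=m$, and a constant multiple of $h$ in
place of $h$.

Inequality \eqref{eq:M1} is Lemma \ref{lem:prod} with
$f_\tau(a)=\tilde f_\tau(a)=\ip a\tau$. For \eqref{eq:M3}, with $p=G(e_0)$, take
\[
f_\tau(a)=\sgn(\ip ap)\ip a\tau,\qquad
\tilde f_{\tau'}(a)=|\ip a{dp+\tau'}|-|\ip a{dp}| .
\]
At $\tau'=d(G(x)-p)\in\T_2$ their product is
$d\ip a\tau\big(\sgn(\ip ap)|\ip a{G(x)}|-\ip ap\big)$, with mean
$d\ip\tau{\Phi(p,G(x))-p}$. Dividing by $d$ gives \eqref{eq:M3}.

For \eqref{eq:M2}, let $\alpha_*$ be the largest power of two not exceeding
$c\delta^{4/3}$. Since $\delta^{-2/3}\gtrsim\log(e/\delta)$, the bound on $m$ lets us apply
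Lemma \ref{lem:few}, with $F=G$ on $\Sph^{k-1}$, at every power of two
$\alpha\in[\alpha_*,1]$. The total failure probability is $O(e^{-h})$. Given $x,y$, put
$\Delta=\|AG(x)-AG(y)\|$. Let $\alpha$ be the least of these powers with
$\alpha\geq(32\Delta)^{2/3}$, or let $\alpha=1$ if there is none. Then
$|J(x,y)|\leq\alpha m$, by part (ii) of that lemma in the first case and trivially in
the second. By part (i),
\[
\|(A\tau)_{J(x,y)}\|^2\lesssim\psi(\alpha)^2\lesssim\alpha^{3/4}
\lesssim c^{3/4}\delta+\Delta^{1/2}.
\]
The implicit constants depend only on the universal bound for $\rad(\T)$. Taking $c$
small proves \eqref{eq:M2} with a universal $L$.
\end{proof}

\end{document}
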